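# Fluctuation-dissipation ratio for critical aging beyond the local potential approximation: closed form and sharp bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how memory, which the local potential approximation (LPA) of the functional renormalization group discards, changes the universal fluctuation-dissipation ratio $X^\infty$ of model A. Keeping the time-nonlocal part of the flow gives a regulator-independent formula for $X^\infty$ in terms of the two initial-slip exponents. For every self-energy of melon type we prove sharp upper and lower bounds, both above the LPA value. Near the upper critical dimension no truncation is needed, and we obtain $X^\infty$ at two loops for long-range $O(N)$ models and at one loop for the Potts model. Our formula reproduces published Monte Carlo values for four two-dimensional models within 5%, where the LPA relation is 14–42% too low.

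## I. Introduction

A system quenched from high temperature to its critical point never equilibrates, but its relaxation is universal. It is described by the equilibrium exponents, by an initial-slip exponent $\theta$ [1], and by amplitude ratios. The best known of these is the long-time limit $X^\infty$ of the fluctuation-dissipation ratio (FDR) [2–4].

For purely relaxational dynamics (model A), Calabrese and Gambassi computed $X^\infty$ of the short-range $O(N)$ model at two loops [5]. Their Ising estimates are $0.429(6)$ in $d=3$ and $0.30(5)$ in $d=2$. Vodret, Chiocchetta and Gambassi [6] used the functional renormalization group (fRG) for quenches of Ref. [7] and found, within the LPA,

$$X_{\rm LPA}=\frac{1/2-\theta}{1-\theta}.\tag{1}$$

They left open the effect of time-nonlocal terms and the extension to other classes, such as the Potts model. Later fRG studies improved the exponents [8] and treated long-range forces [9], still with an effective action local in time.

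Here we include the nonlocal terms and obtain three results.

1. The flow equation of Ref. [6], without its projection on local terms, gives the closed formula (15). It depends only on $\theta$ and on the initial-slip exponent $\theta'$ of the magnetization.

2. For any melon self-energy with at least $n$ internal lines, whatever its static vertices and dispersion relations,
$$X_{\rm LPA}<X_n\le X^\infty<X_+\equiv\frac{1-\theta-\theta'}{2(1-\theta)},\tag{2}$$
for exponents in the range (16). The function $X_n(\theta,\theta')$ is explicit, and the bounds $X_n$ and $X_+$ are optimal.

3. Near the upper critical dimension, the first memory correction of any cubic or quartic theory reduces to one integral. This yields the long-range and Potts values (18) and (19), which to our knowledge are new.

The first two results hold within stated closures, as Eq. (1) does. The third is a controlled expansion.

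Section II introduces the memory and noise kernels, and Sec. III calculates them. The FDR is derived in Sec. IV and compared with simulations in Sec. V. Section VI concludes, and the appendices contain the proofs.

## II. Aging and memory in model A

### A. Model and scaling forms

The order parameter obeys

$$\dot\varphi=-\frac{\delta\mathcal H}{\delta\varphi}+\zeta,\qquad\langle\zeta(\mathbf r,t)\zeta(\mathbf r',s)\rangle=2\delta(\mathbf r-\mathbf r')\delta(t-s),\tag{3}$$

where $\mathcal H$ is a critical Landau-Ginzburg Hamiltonian. A high-temperature initial state flows to the Dirichlet condition $\varphi(\mathbf r,0)=0$ [1].

Let $\mathcal R$ and $\mathcal C$ be the response and correlation functions at zero momentum. In the aging regime [1,4],

$$\mathcal R(t,s)=A_{\mathcal R}(t-s)^{-b}\left(\frac ts\right)^{\theta}\mathcal F(s/t),\qquad b=\frac{z-2+\eta}{z},\tag{4}$$

with $\mathcal F(0)=1$. A small initial magnetization evolves as $t^{\theta'}$, where $\theta'=\theta-b$. The quantity of interest is

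$$X^\infty=\lim_{s\to\infty}\lim_{t\to\infty}\frac{\mathcal R(t,s)}{\partial_s\mathcal C(t,s)}.$$

### B. Gaussian modes

A Gaussian mode with relaxation rate $\omega$ has, for $t>s$,

$$R_\omega=e^{-\omega(t-s)},\qquad C_\omega=\frac{e^{-\omega(t-s)}-e^{-\omega(t+s)}}{\omega}.\tag{5}$$

These functions satisfy

$$(\partial_s-\partial_t)C_\omega=2R_\omega,\tag{6}$$

which is the identity of Cugliandolo, Kurchan and Parisi [2] with vanishing asymmetry.

### C. Memory and noise kernels

The Dyson equations at zero momentum can be written as

$$(\mathcal R^{-1}m)(t)=\dot m(t)+r(t)m(t)+\int_0^t ds\,\mathcal M(t,s)\,[m(t)-m(s)],\qquad \mathcal C=\mathcal R\,(2+\mathcal D)\,\mathcal R^{T}.\tag{7}$$

Here $\mathcal M$ is the memory kernel, $\mathcal D$ is the symmetric noise kernel, and products are integrals over time. Dynamic scaling requires

$$r(t)=r_0t^{b-1},\qquad\mathcal M(t,s)=t^{b-2}\mathcal M(1,s/t),\qquad\mathcal D(t,s)=t^{b-1}f(s/t)\tag{8}$$

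for $s<t$, with $f(x)\propto(1-x)^{b-1}$ as $x\to1$.

We take $0<b<1$, $\theta'>-1$ and $\kappa\equiv1-\theta-\theta'>0$. We also assume that $f(x)=O(x)$ and that $\mathcal M(1,x)$ is bounded as $x\to0$. All kernels below have these properties.

Equation (1) results from dropping $\mathcal M$ and $\mathcal D$. For $b>0$, however, the terms $\dot m$ and $2$ in Eq. (7) are smaller than the kernels by a factor $t^{-b}$. The kernels therefore control the aging limit.

## III. Functional renormalization group with memory

### A. Nonlocal flow

We use the propagators and vertices of Ref. [6] on the right-hand side of the Wetterich equation. The internal lines are $R_\omega/Z_k$ and $C_\omega/Z_k$, with

$$\omega=\frac{K_kp^2+m_k+\mathsf R_k(p)}{Z_k}.$$

The regulator $\mathsf R_k$ is frequency independent and otherwise arbitrary. The cubic vertex is $v_k=\mathcal U_k'''(\bar\phi_k)$, evaluated at the running minimum of the potential. For the Potts model it is the cubic coupling at zero field. Like $Z_k$, the kernels are taken to be field independent.

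The term of second order in $v_k$ depends on two times. Reference [6] keeps its local part. Keeping all of it gives

$$\partial_k\begin{pmatrix}\mathcal D_k\\ \mathcal M_k\end{pmatrix}=\frac{v_k^2}{2Z_k^2}\int_{\mathbf p}\frac{\partial_k\mathsf R_k}{Z_k}\,\partial_\omega\begin{pmatrix}C_\omega^2\\ 2R_\omega C_\omega\end{pmatrix}.\tag{9}$$

At the fixed point, $K_k\propto k^{-\eta}$, $Z_k\propto k^{-zb}$ and $v_k^2\propto K_k^3k^{6-d}$. Hence $v_k^2k^d/Z_k^2\propto k^{z(3-b)}$. Both $\omega$ and $k\partial_k\mathsf R_k/Z_k$ equal $k^z$ times a function of $p/k$.

We integrate over $k$ at fixed $p/k$, using $\omega$ as the variable, and then integrate by parts:

$$\mathcal D\propto-\int_0^\infty d\omega\,\omega^{3-b}\,\partial_\omega C_\omega^2=(3-b)\int_0^\infty d\omega\,\omega^{2-b}C_\omega^2 .$$

The same steps apply to $\mathcal M$. Up to a common factor,

$$\mathcal D=(t-s)^{b-1}-2t^{b-1}+(t+s)^{b-1},\qquad\mathcal M=(1-b)\left[(t-s)^{b-2}-t^{b-2}\right].\tag{10}$$

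At given $b$, the regulator and the potential enter only this factor, which cancels in $X^\infty$.

### B. General melon kernels

To test how much depends on this truncation, consider two static vertices joined by $n$ Gaussian lines:

$$\mathcal D=\int dW\prod_{i=1}^nC_{\omega_i},\qquad\mathcal M=\int dW\sum_{i=1}^nR_{\omega_i}\prod_{j\ne i}C_{\omega_j}.\tag{11}$$

The positive measure $dW(\omega_1,\dots,\omega_n)$ contains the squared vertex and the phase space. We call any scale-invariant sum of such terms a *melon kernel*.

These diagrams have the topology used in mode-coupling theory [10]. The class allows any dispersion relation and any momentum dependence of the vertex. It also allows lines $C_{\rm eq}(t-s)-C_{\rm eq}(t+s)$ built from the exact equilibrium correlator, because detailed balance makes $C_{\rm eq}$ a positive superposition of exponentials.

Write $\omega_i=\omega a_i$ with $\sum_ia_i=1$. By Eq. (8), $f$ is a finite positive superposition of the functions

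$$f_a(x)=\int_0^\infty d\omega\,\omega^{-b}e^{-\omega(1-x)}P_a(\omega x),\qquad P_a(u)=\prod_{i=1}^n\left(1-e^{-2a_iu}\right).\tag{12}$$

Equation (10) is the case $n=2$, $a_1=a_2=1/2$.

## IV. Aging regime

### A. The FDR in terms of the kernels

Scale-invariant kernels map powers of time to powers of time. Using this in Eq. (7), Appendix A obtains

$$X^\infty=\frac{\gamma}{(1-\theta)\,\nu},\qquad
\begin{aligned}\gamma&=\int_0^1dx\,\mathcal M(1,x)\left(x^{\theta'}-x^{1-\theta}\right),\\ \nu&=\int_0^1dx\,f(x)\left(x^{-\theta}+x^{\theta'-1}\right).\end{aligned}\tag{13}$$

The coefficient $r_0$ has been eliminated in favor of $\theta'$. Stationarity in logarithmic time was used in a similar way for the global persistence exponent [11].

Define $\Delta=\mathcal M-\tfrac12(\partial_s-\partial_t)\mathcal D$. An integration by parts turns Eq. (13) into

$$\begin{aligned}(1-\theta)X^\infty&=\langle\rho\rangle+\frac1\nu\int_0^1dx\,\Delta(1,x)\left(x^{\theta'}-x^{1-\theta}\right),\\
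2\rho(x)&=\frac{x^\kappa}{1+x^\kappa}\left[1-b+(1+b)x\right]-\theta'-\theta x.\end{aligned}\tag{14}$$

The average uses the normalized weight $f(x)(x^{-\theta}+x^{\theta'-1})/\nu$.

By Eq. (6), $\Delta=0$ for every melon kernel. The FDR is then the average of a fixed function over the time ratio $x=s/t$. Since $\rho(1)=\kappa/2$, a weight concentrated at equal times gives $X_+$.

### B. Closed formula

Let $X_n$ denote the FDR for $n$ lines with equal rates. The fRG kernels (10) give (Appendix B)

$$\boxed{X_2=\frac{(1-\theta)B(b,1-\theta)-\theta'B(b,\theta')-(1-b)\left[\dfrac1{1+\theta'}-\dfrac1{2-\theta}\right]}{(1-\theta)\left[B(b,1-\theta)+B(b,\theta')+B(1-\theta,\theta')-\dfrac2{1-\theta}-\dfrac2{\theta'}\right]}}\tag{15}$$

where $B$ is the Euler beta function and $b=\theta-\theta'$. The singularity at $\theta'=0$ is removable. Equation (15) replaces Eq. (1) and reduces to it as $b\to0$.

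### C. Bounds

Suppose that

$$0<b\le\tfrac12,\qquad\theta\le\tfrac12,\qquad\theta+\theta'\ge0.\tag{16}$$

Then $X_{\rm LPA}<X_1<X_2<X_3<\dots<X_+$, and every melon kernel whose terms have at least $n$ lines satisfies Eq. (2). The proof is in Appendix C.

The lower bound is attained for equal rates. For $n\ge2$, the upper bound is approached when one line is much slower than the others.

The upper bound also survives if the internal lines carry the LPA mass $-\vartheta/t$, with $0\le\vartheta<1/2$. The right-hand side of Eq. (6) then gains the term $\vartheta(1/s-1/t)C_\omega\ge0$, so that $\Delta\le0$ in Eq. (14).

### D. Expansion around the upper critical dimension

Let $\epsilon=d_c-d$. The lowest nonlocal diagram is a melon. It has $n=2$ and $b=O(\epsilon)$ in a cubic theory, and $n=3$ and $b=O(\epsilon^2)$ in a quartic one. Without any truncation, Appendix D gives

$$\frac1{2X^\infty}=1+\frac{\theta'}{1-\theta-\theta'}+bJ+O(b\epsilon),\qquad J=\frac12\int_0^1\frac{dx}x\,(1-x^2)f(x).\tag{17}$$

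Here $f$ is evaluated at $d=d_c$ and normalized by $(1-x)f(x)\to1$ as $x\to1$.

Equation (1) corresponds to $J=1$. A cubic theory with a single dispersion relation has $J=1/2$. Every quartic theory has

$$0<J\le12\ln2-8=0.3178 .$$

For the short-range $O(N)$ model we find $J=0.2324$. This reproduces the two-loop constant $c=-0.0415$ of Ref. [5], which checks Eqs. (13) and (14) independently.

For the long-range $O(N)$ model, with $\omega=p^\sigma$ and $\epsilon=2\sigma-d$, the exponents $\theta$ and $\theta'$ are known at two loops [12]. Equations (17) and (D1) then give the two-loop FDR for all $0<\sigma<2$. In $d=2$,

$$\frac1{2X^\infty}=1+\theta'+2\theta'^2+\frac{2(N+2)}{(N+8)^2}\,(2+2\ln2-\pi)\,\epsilon^2+O(\epsilon^3).\tag{18}$$

For the $q$-state Potts field theory in $d=6-\epsilon$, with $q<10/3$,

$$\theta'=-\frac{(q-2)\,\epsilon}{2(10-3q)}+O(\epsilon^2),\qquad X^\infty=\frac12+\frac{3(q-2)\,\epsilon}{16(10-3q)}+O(\epsilon^2).\tag{19}$$

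## V. Discussion of the results

Table I evaluates the formulas with published exponents. No parameter is fitted.

| Model | $\theta'$ | $b$ | $X_{\rm LPA}$ | $X_2$ | $X_3$ | $X_+$ | Monte Carlo |
|---|---|---|---|---|---|---|---|
| Ising, $d=3$ [13] | 0.108 | 0.030 | 0.420 | 0.431 | 0.433 | 0.437 | 0.38–0.40 |
| Ising, $d=2$ [14] | 0.191 | 0.192 | 0.190 | 0.319 | 0.328 | 0.345 | 0.328(1) |
| Potts, $q=3$, $d=2$ [15] | 0.075 | 0.211 | 0.300 | 0.410 | | 0.447 | 0.406(1) |
| Potts, $q=4$, $d=2$ [16] | −0.047 | 0.236 | 0.383 | 0.480 | | 0.529 | 0.459(8) |
| Baxter-Wu, $d=2$ [17] | −0.186 | 0.237 | 0.473 | 0.541 | | | 0.548(15) |

*Table I. The references give $\theta'$ and $z$. We use $\eta=0.036,\ 1/4,\ 4/15,\ 1/4,\ 1/4$, respectively. Errors in the exponents shift the predictions by up to about $0.003$. Monte Carlo values are from Ref. [18] for $d=2$ and from the compilation in Ref. [6] for $d=3$. Reference [18] regards the last two extrapolations as less reliable. $X_3$ is listed only where symmetry forbids a cubic coupling. The Baxter-Wu exponents lie outside the range (16), which Eq. (15) does not require.*

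In two dimensions memory is a large effect. Equation (1) falls 14–42% below the simulations, while Eq. (15) is within 5% of all four. It also gives $X^\infty>1/2$ for the Baxter-Wu model, as observed.

For the two-dimensional Ising model, every melon kernel with $n\ge2$ gives $0.319\le X^\infty<0.345$. This interval contains the values $0.323(1)$ to $0.328(1)$ measured on three lattices [18]. It is about four times narrower than the two-loop range $0.30(5)$. It is not a rigorous error bar for the full theory, because diagrams outside the class (11) are omitted.

In three dimensions the interval is $0.431\le X^\infty<0.437$. It agrees with the two-loop estimate and lies above the simulations.

Reference [6] suggested that nonlocal terms might remove this discrepancy. Melon terms cannot do so. By Eq. (2), $X^\infty\le0.40$ would require $\theta>1/6$, whereas $\theta\simeq0.138$. Either diagrams outside the class outweigh the melon contribution, or the simulations are not yet asymptotic. Our analysis does not decide between these possibilities.

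## VI. Conclusions and perspectives

Once memory is kept, the fRG expresses $X^\infty$ through two exponents, by Eq. (15). Changing the vertices, the dispersion or the number of internal lines moves the result only within the interval (2), which excludes the LPA value. Near the upper critical dimension, the same representation gives controlled results for long-range and Potts models.

Equation (14) identifies what remains to be understood. Within the range (16), the bound $X^\infty<X_+$ would hold in the full theory if $\mathcal D\ge0$ and $\Delta\le0$. We have not proved these inequalities beyond the kernels considered here. A new simulation in $d=3$ and a measurement for long-range models would both be useful tests.

## Appendix A: Derivation of Eqs. (13) and (14)

In the scaling limit, Eqs. (7) and (8) give

$$\mathcal R^{-1}t^\alpha=\Gamma_\alpha\,t^{\alpha+b-1},\qquad\Gamma_\alpha=r_0+\int_0^1dx\,\mathcal M(1,x)(1-x^\alpha).$$

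The magnetization $t^{\theta'}$ solves the homogeneous equation, so $\Gamma_{\theta'}=0$. Therefore $\Gamma_{1-\theta}=\Gamma_{1-\theta}-\Gamma_{\theta'}=\gamma$.

The integral $\int_0^sdv\,\mathcal R(s,v)v^{b-\theta}$ converges because $\kappa>0$. By homogeneity it is proportional to $s^{1-\theta}$. Applying $\mathcal R^{-1}$ fixes the constant:

$$\int_0^sdv\,\mathcal R(s,v)\,v^{b-\theta}=\frac{s^{1-\theta}}{\gamma}.$$

Splitting the next integral at $u=v$ and using the symmetry of $\mathcal D$ gives

$$\int_0^\infty du\,u^{-\theta}\,\mathcal D(u,v)=\nu\,v^{b-\theta}.$$

It converges at large $u$ because $f(x)=O(x)$ and $\theta'>-1$. For $t\to\infty$ we may thus put $\mathcal R(t,u)\simeq A_{\mathcal R}t^{\theta'}u^{-\theta}$ in $\mathcal C=\mathcal R\mathcal D\mathcal R^T$, obtaining

$$\mathcal C(t,s)\simeq A_{\mathcal R}\,t^{\theta'}s^{1-\theta}\,\frac{\nu}{\gamma}.$$

This proves Eq. (13).

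Now set $w=x^{\theta'}-x^{1-\theta}$. Equation (8) gives $\mathcal M-\Delta=\tfrac12[(1+x)f'+(1-b)f]$ at $t=1$. Since $fw$ vanishes at both endpoints,

$$\gamma-\int_0^1\Delta\,w\,dx=-\frac12\int_0^1f\,[bw+(1+x)w']\,dx=\int_0^1f\,x^{\theta'-1}(1+x^\kappa)\,\rho\,dx.$$

Dividing by $\nu$ gives Eq. (14).

## Appendix B: Evaluation of $X_1$, $X_2$ and $X_3$

Expanding the product in Eq. (12) writes $\mathcal D$, up to the factor $\Gamma(1-b)$, as a signed sum of terms $(t-cs)^{b-1}$. Since $\Delta=0$, each contributes $\tfrac12(1-b)(1+c)(t-cs)^{b-2}$ to $\mathcal M$.

For $n=1$ we have $f=(1-x)^{b-1}-(1+x)^{b-1}$ and $\mathcal M=(1-b)(1-x)^{b-2}$. Using

$$\int_0^1(1+x)^{b-1}\left(x^{-\theta}+x^{\theta'-1}\right)dx=B(1-\theta,\theta'),$$

we obtain

$$\begin{aligned}\gamma_1&=(1-\theta)B(b,1-\theta)-\theta'B(b,\theta'),\\ \nu_1&=B(b,1-\theta)+B(b,\theta')-B(1-\theta,\theta').\end{aligned}\tag{B1}$$

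The separate integrals converge for $\theta'>0$, and their sum continues analytically to $\theta'>-1$. Applying the same integrals to Eq. (10) gives Eq. (15).

For $n=3$, the function $f$ has the additional terms $3(1+x/3)^{b-1}-3(1-x/3)^{b-1}$. With $e_k=(1-b)_k/k!$,

$$\begin{aligned}\nu_3&=\nu_1-6\sum_{k\ \rm odd}\frac{e_k}{3^k}\left[\frac1{k+1-\theta}+\frac1{k+\theta'}\right],\\
\gamma_3&=\gamma_1-\sum_{k\ge0}\frac{(k+1)e_{k+1}\,[2-(-1)^k]}{3^k}\left[\frac1{k+1+\theta'}-\frac1{k+2-\theta}\right].\end{aligned}$$

For the two-dimensional Ising entry of Table I, the three beta functions in $\nu_1$ are $6.027$, $9.961$ and $6.055$. They give $(\gamma_2,\nu_2)=(1.638,\,8.331)$ and $(\gamma_3,\nu_3)=(1.513,\,7.481)$.

## Appendix C: Proof of the bounds

Both $\gamma$ and $\nu$ are linear in the kernel, and $\nu>0$. It is therefore enough to treat a single $f_a$. Conditions (16) imply $b\le\kappa\le1$ and $\theta>0$.

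### 1. Upper bound

Put $y=x^\kappa$. Differentiating $\rho$ gives

$$2(1+y)^2\rho'=(1-b)\kappa x^{\kappa-1}+(1+b)\kappa y+(1+b)y(1+y)-\theta(1+y)^2.$$

The convex function $y^{1-1/\kappa}$ lies above its tangent at $y=1$, so $\kappa x^{\kappa-1}\ge1-(1-\kappa)y$. Using this, and then $\kappa\ge b$ and $\theta\le1/2$,

$$\begin{aligned}2(1+y)^2\rho'&\ge1-b+2(b+\kappa)y+(1+b)y^2-\theta(1+y)^2\\&\ge(\tfrac12-b)(1-y)^2+2by(1+y)>0.\end{aligned}$$

Thus $\rho$ is strictly increasing. Hence $\langle\rho\rangle<\rho(1)$, which is $X^\infty<X_+$.

To show optimality for $n\ge2$, let $a_1\to0$ with the other rates tending to positive limits. Since $P_a(u)\le2a_1u$, the unnormalized weight of any interval $[0,1-\delta]$ is $O(a_1)$.

The pointwise limit of $f_a/a_1$ behaves as $(1-x)^{b-2}$, which is not integrable. By Fatou's lemma, $\nu/a_1\to\infty$. The normalized weight therefore concentrates at $x=1$, and $X^\infty\to X_+$.

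### 2. Lower bound

We use Chebyshev's inequality: two increasing functions have nonnegative covariance.

Suppose $P_a/P_{\bar a}$ is increasing. Substituting $u=\omega x$ in Eq. (12) shows that $f_a/f_{\bar a}$ is the mean of $P_a/P_{\bar a}$ with weight

$$u^{-b}P_{\bar a}(u)\,e^{-\lambda u},\qquad\lambda=\frac{1-x}{x}.$$

Its $\lambda$-derivative is $-{\rm Cov}(u,P_a/P_{\bar a})\le0$, so $f_a/f_{\bar a}$ increases with $x$. Since $\rho$ also increases, a second application gives $\langle\rho\rangle_a\ge\langle\rho\rangle_{\bar a}$. The inequality is strict if $P_a/P_{\bar a}$ is strictly increasing.

Now

$$u\,\partial_u\ln P_a=\sum_i\beta(2a_iu),\qquad\beta(\xi)=\frac{\xi}{e^\xi-1}.$$

The function $\beta$ is positive and decreasing. It is also convex, because $\beta(2\xi)=\xi\coth\xi-\xi$ and $(\xi\coth\xi)''=2(\xi\coth\xi-1)/\sinh^2\xi>0$.

Jensen's inequality gives $\sum_i\beta(2a_iu)\ge n\beta(2u/n)$. Choosing $\bar a_i=1/n$ above proves $X^\infty\ge X_n$. Since $n\beta(2u/n)$ increases strictly with $n$, we also have $X_{n+1}>X_n$.

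### 3. Comparison with the LPA

Let $G=\Gamma(b)\Gamma(\theta')\Gamma(1-\theta)/\pi$. By the reflection formula, the three beta functions in $\nu_1$ equal $G\sin\pi\theta'$, $G\sin\pi\theta$ and $G\sin\pi b$.

Put $u=\tfrac12-\theta$ and $v=\tfrac12-b$, both in $[0,\tfrac12)$. Equation (B1) becomes

$$\gamma_1-(\tfrac12-\theta)\nu_1=\frac G2\cos\pi u\,\cos\pi v\,[h(v)-h(u)],\qquad h(v)=\frac{\sin\pi v-2v}{\cos\pi v}.$$

We have

$$h'(v)\cos^2\pi v=\pi-2\cos\pi v-2\pi v\sin\pi v .$$

The right-hand side vanishes at $v=1/2$ and has derivative $-2\pi^2v\cos\pi v$. It is therefore positive on $[0,\tfrac12)$, and $h$ is increasing.

Both $G$ and $h(v)-h(u)$ have the sign of $\theta'=v-u$. Their product is positive and has a positive limit at $\theta'=0$. Hence $X_1>X_{\rm LPA}$, which completes the proof.

## Appendix D: Expansions in $\epsilon$

### 1. General formula

Normalize the exact kernels by $f\simeq(1-x)^{b-1}$ as $x\to1$. Then $\nu=2/b+O(1)$.

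The function $\Delta$ vanishes for the lowest diagram, so it is $O(\epsilon)$. Its integral in Eq. (14) stays finite as $b\to0$, because the fluctuation-dissipation theorem at $t-s\ll t$ cancels its leading singularity. This term therefore contributes $O(b\epsilon)$.

The integral $\nu\langle\rho(1)-\rho\rangle$ is also finite. It may be evaluated at $\theta=\theta'=0$, where $\rho=x/2$. This gives $X_+-X^\infty=bJ/2+O(b\epsilon)$, which is Eq. (17).

For three lines, put $c_i=1-2a_i$. At $b=0$, Eq. (12) gives $f_a=2\sum_{k\,\rm odd}(1-\sum_ic_i^k)x^k$, and hence

$$J=2\sum_{k\ \rm odd}\frac{1-\sum_i\overline{c_i^{\,k}}}{k(k+2)}.\tag{D1}$$

The bar is the normalized average with weight $d^{d_c}p_1\,d^{d_c}p_2\,\delta(\sum_i\omega_i-1)/\omega_1\omega_2\omega_3$, where $\mathbf p_3=-\mathbf p_1-\mathbf p_2$. By Appendix C, $J$ is largest for $c_i=1/3$, where it equals $12\ln2-8$.

### 2. Short-range $O(N)$ model

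In $d=4$ the Gaussian correlator in real space is

$$C(r)=\frac{e^{-r^2/4(t+s)}-e^{-r^2/4(t-s)}}{4\pi^2r^2}.$$

Integrating $C^3$ over space gives

$$(1-x^2)f=\frac{3\ell(x/3)-\ell(x)}{\ln(4/3)},\qquad\ell(x)=(1+x)\ln(1+x)-(1-x)\ln(1-x).$$

Therefore

$$J=\frac1{\ln(4/3)}\sum_{k=3,5,\dots}\frac{1-3^{1-k}}{k^2(k-1)}=0.2324 .$$

Insert the two-loop exponents, Eqs. (3.8) and (3.9) of Ref. [5], in Eq. (17). The result is Eq. (4.10) of that paper, with

$$c=\tfrac32\ln2-\tfrac34-\tfrac32(1-J)\ln\tfrac43=-0.0415 .$$

### 3. Long-range $O(N)$ model in two dimensions

At $\sigma=1$ and $d=2$,

$$2\pi C(r)=[(t-s)^2+r^2]^{-1/2}-[(t+s)^2+r^2]^{-1/2}.$$

Elementary integration at $t=1$ gives

$$f=4\pi^2\!\int d^2r\,C^3=\frac{2x}{1-x^2}-3\,\frac{\operatorname{artanh}\sqrt x-\arctan\sqrt x}{\sqrt x}=4\sum_{k\ \rm odd}\frac{k-1}{2k+1}\,x^k .$$

By partial fractions, with $\psi$ the digamma function,

$$J=4\sum_{k\ \rm odd}\frac{k-1}{k(k+2)(2k+1)}=\psi(\tfrac12)+\psi(\tfrac32)-2\psi(\tfrac34)=2+2\ln2-\pi .$$

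For the interaction $g(\varphi^2)^2/4!$, the noise kernel is $\mathcal D=\frac{N+2}{18}g^2\int d^2r\,C^3$. The fixed point is $g^*=12\pi\epsilon/(N+8)$.

The effective friction $1+\int ds\,\mathcal D$ grows as $t^b$, so $\mathcal D\simeq b/(t-s)$ at lowest order. Thus $b=2(N+2)\epsilon^2/(N+8)^2$, and Eq. (18) follows.

### 4. Potts model

Take the interaction $gQ_{ijl}\varphi_i\varphi_j\varphi_l/3!$, with $Q_{ilm}Q_{jlm}=\alpha_Q\delta_{ij}$. The tadpole vanishes by symmetry. In $d=6$,

$$\mathcal D=\frac{\alpha_Qg^2}{2}\int_{\mathbf p}C_{p^2}^2=b\left[\frac1{t-s}-\frac2t+\frac1{t+s}\right],\qquad\mathcal M=b\left[\frac1{(t-s)^2}-\frac1{t^2}\right],$$

where $b=\alpha_Qg^2/[8(4\pi)^3]$. Hence $f=2x^2/(1-x^2)$ and $J=1/2$.

The critical bare mass cancels the equilibrium integral of $\mathcal M$. What remains is

$$r(t)=\int_t^\infty\frac{b\,d\tau}{\tau^2}+\frac bt=\frac{2b}t .$$

Thus $\theta'=-2b$, and Eq. (17) gives $X^\infty=\tfrac12+\tfrac34b$. Both results are linear in $b$, so they extend to $q<2$, where $b<0$.

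The static one-loop result [19] is

$$\eta=\frac{\alpha_Qg^{*2}}{6(4\pi)^3}=\frac{(q-2)\,\epsilon}{3(10-3q)}.$$

Therefore $b=3\eta/4$, which yields Eq. (19).

## References

[1] H. K. Janssen, B. Schaub and B. Schmittmann, Z. Phys. B **73**, 539 (1989).

[2] L. F. Cugliandolo, J. Kurchan and G. Parisi, J. Phys. I (France) **4**, 1641 (1994).

[3] C. Godrèche and J. M. Luck, J. Phys. A **33**, 9141 (2000).

[4] P. Calabrese and A. Gambassi, J. Phys. A **38**, R133 (2005).

[5] P. Calabrese and A. Gambassi, Phys. Rev. E **66**, 066101 (2002); arXiv:cond-mat/0207452.

[6] M. Vodret, A. Chiocchetta and A. Gambassi, arXiv:2112.03015.

[7] A. Chiocchetta, A. Gambassi, S. Diehl and J. Marino, Phys. Rev. B **94**, 174301 (2016).

[8] F. Ihssen, V. Pagni, J. Marino, S. Diehl and N. Defenu, arXiv:2504.00815.

[9] V. Pagni, F. Ihssen and N. Defenu, arXiv:2601.03355.

[10] J.-P. Bouchaud, L. F. Cugliandolo, J. Kurchan and M. Mézard, Physica A **226**, 243 (1996).

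[11] S. N. Majumdar, A. J. Bray, S. J. Cornell and C. Sire, Phys. Rev. Lett. **77**, 3704 (1996); K. Oerding, S. J. Cornell and A. J. Bray, Phys. Rev. E **56**, R25 (1997).

[12] Y. Chen, S. H. Guo, Z. B. Li, S. Marculescu and L. Schülke, arXiv:cond-mat/9911193.

[13] A. Jaster, J. Mainville, L. Schülke and B. Zheng, J. Phys. A **32**, 1395 (1999); M. Hasenbusch, Phys. Rev. E **101**, 022126 (2020).

[14] P. Grassberger, Physica A **214**, 547 (1995); M. P. Nightingale and H. W. J. Blöte, Phys. Rev. B **62**, 1089 (2000).

[15] K. Okano, L. Schülke, K. Yamagishi and B. Zheng, Nucl. Phys. B **485**, 727 (1997).

[16] R. da Silva and J. R. Drugowich de Felício, arXiv:cond-mat/0404083; R. da Silva, N. A. Alves and J. R. Drugowich de Felício, arXiv:cond-mat/0111288.

[17] E. Arashiro and J. R. Drugowich de Felício, arXiv:cond-mat/0212116.

[18] C. Chatelain, J. Stat. Mech. P06006 (2004); arXiv:cond-mat/0404017.

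[19] R. G. Priest and T. C. Lubensky, Phys. Rev. B **13**, 4159 (1976); D. J. Amit, J. Phys. A **9**, 1441 (1976).
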